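\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,cite}

\begin{document}

\title{Irreducible decoherence of the homogeneous modes during inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The decoherence of a minisuperspace background by its perturbations depends on the variables chosen for the perturbations and on the time slicing. We isolate the part that survives these choices. Within the Born-Oppenheimer approach we obtain the decoherence factor between a general inflationary history and de Sitter expansion exactly, with no cutoff and no slow-roll expansion. For $a\propto t^p$ its modulus is $\exp[-N/(64\pi p(p-1))]$, where $N$ is the number of Hubble volumes. This yields an explicit Gaussian bound for two power laws, also when only the long wavelength modes are traced out. We then minimize the decoherence exponent over all background dependent linear canonical transformations of a given finite range. The minimum is positive for any two different power laws, and at leading order in slow roll we find it in closed form for general histories.
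\end{abstract}

\section{Introduction}

The microwave background shows a flat Universe that is uniform up to small, nearly scale invariant inhomogeneities \cite{Planck}. Inflation accounts for the uniformity by an early accelerated expansion, and for the inhomogeneities by the amplification of vacuum fluctuations \cite{MFB}. In quantum cosmology the expanding background is quantized too, and a typical state is a superposition of many expansion histories \cite{KieferBook}.

One therefore has to explain why these histories do not interfere. The usual answer is decoherence \cite{Sch}. The perturbations evolve differently on different backgrounds, and the overlap of their states multiplies the off-diagonal elements of the reduced density matrix.

This mechanism was first studied quantitatively in \cite{Kiefer87,Halliwell}. Novikov and Shtennikova \cite{NS} applied it to power law inflation, with the superhorizon scalar and tensor modes as the environment. Integrating a truncated series numerically, they found that the density matrix concentrates near its diagonal. The overlap of the expanding and contracting de Sitter branches was studied in \cite{RN} and evaluated in a closed, cutoff dependent form in \cite{Nayeri}. A thermal environment was treated in \cite{Kul}. A long-standing difficulty is that a background dependent redefinition of the perturbations changes the reduced density matrix \cite{LL,Okamura,BKKM}. The conformal parametrization is singled out in \cite{BKKM} by ultraviolet finiteness, but this does not fix the slicing, nor does it tell how much of the effect is removable. A similar ambiguity affects the decoherence of the perturbations themselves \cite{Sou}. In that problem a one-loop lower bound, common to a class of momenta conjugate to a fixed field, was recently derived \cite{LYZ}. We know of no such bound for the background.

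In this note we solve the problem of \cite{NS} analytically and extend it to general histories. The exact decoherence factor is given by \eqref{exact}, and the bound for the long wavelength modes by \eqref{long}. We then determine how much decoherence remains after the most favourable local change of variables and slicing. The answers are \eqref{positive} and \eqref{minimum}.

\section{Wheeler-DeWitt equation}

We use the framework of \cite{NS}: gravity with a minimally coupled inflaton $\Phi$ with potential $U$, in a flat box of comoving volume $\mathcal L^3$, with $8\pi G=1$. To second order in the perturbations the wave function obeys
\begin{equation}
\Big[-\frac{\pi_a^2}{12\mathcal L^3}+\frac{\pi_\Phi^2}{2\mathcal L^3a^2}+\mathcal L^3a^4U
+\frac12\sum_{I,\vec k}\Big(\pi_{I,\vec k}^2+\Big(k^2-\frac{z_I''}{z_I}\Big)q_{I,\vec k}^2\Big)\Big]\Psi=0 .
\end{equation}
The index $I$ runs over three sectors: the Mukhanov-Sasaki variable, with $z=a\sqrt{2\varepsilon}$, and two tensor polarizations, with $z=a$. Each has one real oscillator per wave vector. A prime is the derivative in conformal time $\eta$, and
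\begin{equation}
\varepsilon=-\dot H/H^2,\qquad \mathcal H=aH,\qquad N=(\mathcal L\mathcal H)^3 .
\end{equation}

In the Born-Oppenheimer approximation \cite{KieferBook} the homogeneous WKB packet is a bundle of classical trajectories, or branches, which we label by $\chi$. Its norm is the flux of a conserved current, so the state can be given on any surface $\Sigma$ in minisuperspace that crosses each branch once,
\begin{equation}
\Psi|_\Sigma=\mathcal A(\chi)\prod_{I,\vec k}\psi_{I,\vec k},\qquad
\psi_{I,\vec k}=\frac{1}{(2\pi)^{1/4}\sqrt{f^*}}\exp\Big(\frac i2\frac{f^{*\prime}}{f^*}q_{I,\vec k}^2\Big).
\end{equation}
Here $f$ solves $f''+(k^2-z''/z)f=0$ on the branch $\chi$ and tends to $e^{-ik\eta}/\sqrt{2k}$ in the far past. The vector $F=(f,f')^T$ satisfies $\det(F,F^*)=i$.

Let a tilde mark a second branch. The Gaussian integral gives $|\langle\tilde\psi|\psi\rangle|=|\det(\tilde F,F^*)|^{-1/2}$, and the normalization implies $|\det(\tilde F,F^*)|^2=1+|\det(F,\tilde F)|^2$. Tracing out the perturbations thus gives
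\begin{gather}
|\rho(\chi,\tilde\chi)|=|\mathcal A(\chi)\mathcal A(\tilde\chi)|\,e^{-\Gamma},\qquad \Gamma=\sum_I\Gamma_I,\nonumber\\
\Gamma_I=\frac{\mathcal L^3}{8\pi^2}\int_0^\infty dk\,k^2\ln\big(1+|w|^2\big),\qquad w=\det(F,\tilde F).\label{Gamma}
\end{gather}
As in \cite{NS}, the sum over modes has been replaced by an integral. All our statements concern the quantity \eqref{Gamma}. We write $\Gamma^<$ and $\Gamma^>$ for the contributions of $k<\mathcal H$ and $k>\mathcal H$.

We will need one general property. Put $|w|=\sinh r$. Then $e^r$ is the operator norm of the Bogoliubov matrix relating $(F,F^*)$ to $(\tilde F,\tilde F^*)$, so $r$ obeys the triangle inequality. The function $\sqrt{\ln\cosh r}$ increases, and its ratio to $r$ decreases because $\tanh r/r$ does. Hence it is subadditive. By the Minkowski inequality, any three states of this Gaussian form satisfy
\begin{equation}\label{triangle}
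\sqrt{\Gamma(1,3)}\le\sqrt{\Gamma(1,2)}+\sqrt{\Gamma(2,3)} ,
\end{equation}
both in each sector and for the sum.

\section{Decoherence of the background modes}

Fix a sector and define
\begin{equation}
h=\frac{z'}{z},\qquad V=h^2-h'=z\Big(\frac1z\Big)'' .
\end{equation}
We assume that $h\to0$ in the far past, that $h>0$ on $\Sigma$, and that $V$ is integrable and of bounded variation in the past of $\Sigma$. The sum of its $L^1$ norm and its total variation is denoted by $\|V\|$. Nothing is assumed to be small. We regard $V$ as a function of the conformal time $\sigma\ge0$ counted backwards from $\Sigma$, and set $V=0$ for $\sigma<0$. On each branch the origin of $\eta$ is chosen so that $\Sigma$ lies at $\eta=-1/h$.

The de Sitter mode equation corresponds to $h=-1/\eta$, that is to $V=0$. Its vacuum vector on $\Sigma$ is
\begin{equation}\label{dS}
E_h=\frac{e^{ik/h}}{\sqrt{2k}}\begin{pmatrix}1+ih/k\\ -ik+h+ih^2/k\end{pmatrix}.
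\end{equation}
In the scalar sector this is understood as the limit of a constant $\varepsilon\to0$.

Let us pass to the variable $u=(f'-hf)/k$, which for scalars is the familiar rescaled Bardeen potential \cite{MFB}. The mode equation gives
\begin{equation}\label{ueq}
u'=-kf-hu,\qquad u''+(k^2-V)u=0 .
\end{equation}
The map $(f,f')\mapsto(u,u')$ is real, has unit determinant, and depends on the branch only through the current value of $h$. It sends $E_h$ to the plane wave $u=-ie^{-ik\eta}/\sqrt{2k}$. Define $\alpha(\eta)$ and $\beta(\eta)$ by
\begin{equation}
u=\frac{-i}{\sqrt{2k}}\big(\alpha e^{-ik\eta}+\beta e^{ik\eta}\big),\qquad
u'=\frac{-k}{\sqrt{2k}}\big(\alpha e^{-ik\eta}-\beta e^{ik\eta}\big).
\end{equation}
They start from $\alpha=1$, $\beta=0$, satisfy $|\alpha|^2-|\beta|^2=1$, and obey
\begin{equation}\label{ab}
\alpha'=\frac{iV}{2k}\big(\alpha+\beta e^{2ik\eta}\big),\qquad
\beta'=-\frac{iV}{2k}\big(\beta+\alpha e^{-2ik\eta}\big).
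\end{equation}
Returning to the original variables, we have on $\Sigma$
\begin{equation}\label{decomp}
F=\alpha E_h-\beta E_h^* .
\end{equation}
If the second branch is de Sitter with the same $h$, then $1+|w|^2=|\alpha|^2$. By \eqref{ueq}, $1/\alpha$ is the transmission amplitude of the potential $V$.

The scattering analogy and such Darboux maps are well known in cosmology, see \cite{SF,MH} for recent uses. What matters here is that in three spatial dimensions the weight $k^2$ in \eqref{Gamma} is the weight of a Zakharov-Faddeev trace identity \cite{ZF,DK}. For a real smooth $V$ of compact support, with $-\kappa_j^2$ the negative eigenvalues of $-\partial^2+V$ on the line, this identity reads
\begin{equation}\label{ZF}
\int_0^\infty dk\,k^2\ln|\alpha|=\frac{\pi}{16}\int V^2d\sigma-\frac\pi3\sum_j\kappa_j^3 .
\end{equation}

Our potentials have a jump and a long tail, so let us check that \eqref{ZF} extends to them. Put $|\beta|=\sinh r$. From \eqref{ab},
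\begin{equation}\label{rbound}
r\le\frac{1}{2k}\int|V|d\sigma,\qquad r\le\frac{C\|V\|}{k^2}\quad(k\ge1),
\end{equation}
where $C$ is uniform for bounded $\|V\|$. The first bound follows from $|\beta|'\le|V||\alpha|/2k$. For the second, integrate the equation for $\beta$, use the first bound in the term $V\beta$, and integrate the term $V\alpha e^{-2ik\eta}$ by parts.

Now approximate $V$ in $L^1$ by smooth compactly supported potentials with bounded $\|\cdot\|$. They converge in $L^2$ as well. The coefficient $\alpha$ converges for each $k>0$, and $\ln|\alpha|\le r^2/2$, so the left side of \eqref{ZF} converges by dominated convergence. Each $\kappa_j$ converges by the min-max principle. The inequality $\sum_j\kappa_j\le\frac12\int|V|$ of \cite{HLT} gives $\kappa_j\le\mathrm{const}/j$, so $\sum_j\kappa_j^3$ converges too.

We conclude that \emph{the decoherence exponent between any such branch and the de Sitter branch with the same $h$ on $\Sigma$ is exactly}
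\begin{equation}\label{exact}
\Gamma_I=\frac{\mathcal L^3}{64\pi}\int_0^\infty V^2d\sigma-\frac{\mathcal L^3}{12\pi}\sum_j\kappa_j^3 .
\end{equation}
For the tensor modes $h=\mathcal H$ and $V=\varepsilon\mathcal H^2\ge0$, so there are no bound states. In cosmic time the two polarizations give
\begin{equation}\label{tensor}
\Gamma_++\Gamma_\times=\frac{\mathcal L^3}{32\pi}\int^{t_\Sigma}dt\,a^3\dot H^2 .
\end{equation}
This quantity never decreases. Integrals of a squared potential are familiar from the lowest order of perturbation theory for particle creation \cite{ZS}. Equation \eqref{tensor} has no higher order corrections in $\dot H$.

Let us apply this to the power law $a\propto t^p$, with $\varepsilon=1/p<1$. Following \cite{NS} we take the exponent as the label of the branch.\footnote{For an exponential potential $p$ is fixed by the slope, so this amounts to treating the slope as a conserved homogeneous variable. The general formulas \eqref{exact} and \eqref{minimum} do not need this interpretation. In the notation $a\propto|\eta|^{1+\beta_0}$ inflation means $\beta_0\le-2$. The range $-1<\beta_0+\tilde\beta_0<0$ singled out in \cite{NS} does not contain these values.} We choose $\Sigma$ to be a surface of constant $aH$. In all three sectors $h=\mathcal H$ and
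\begin{equation}\label{Vpl}
V=\frac{\varepsilon\mathcal H^2}{\big(1+(1-\varepsilon)\mathcal H\sigma\big)^2}=\frac{\ell(\ell+1)}{\tau^2},\qquad
\ell=\frac{\varepsilon}{1-\varepsilon},\quad \tau=\frac{\ell+1}{\mathcal H}+\sigma ,
\end{equation}
with $\mathcal H$ taken on $\Sigma$. Then \eqref{exact} becomes
\begin{equation}\label{pl}
\Gamma(\varepsilon,0)=\frac{N}{64\pi}\frac{\varepsilon^2}{1-\varepsilon}=\frac{N}{64\pi\,p(p-1)} .
\end{equation}
As a check, for $p=2$ the modes are elementary and $|\beta|=\mathcal H^2/8k^2$. The integral in \eqref{Gamma} is then $\pi\mathcal H^3/48$, and the three sectors give $N/128\pi$, as they should.

Put $\xi=\varepsilon/\sqrt{1-\varepsilon}$ and note that $d\xi/d\varepsilon\ge1$. Using the de Sitter state as the third state in \eqref{triangle}, we obtain for \emph{any} two inflating power laws
\begin{equation}\label{two}
\frac{N}{64\pi}(\varepsilon-\tilde\varepsilon)^2\le\frac{N}{64\pi}(\xi-\tilde\xi)^2\le\Gamma(\varepsilon,\tilde\varepsilon)\le\frac{N}{64\pi}(\xi+\tilde\xi)^2 .
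\end{equation}
Both bounds in terms of $\xi$ are saturated at $\tilde\varepsilon=0$.

\section{Contribution of the long wavelength modes}

In \cite{NS} only the modes outside the horizon are traced out. On our surface the comoving Hubble radius is common to all branches, so we take these to be the modes with $k<\mathcal H$. We bound their contribution by estimating that of the others. In this section $\varepsilon,\tilde\varepsilon\le1/5$, so that $\ell,\tilde\ell\le1/4$.

Since $h=\tilde h$ on $\Sigma$, $w$ equals the Wronskian of $u$ and $\tilde u$ there. This Wronskian vanishes as $\sigma\to\infty$, and \eqref{ueq} gives
\begin{equation}\label{wint}
|w|=\Big|\int_0^\infty d\sigma\,(V-\tilde V)\,u\tilde u\Big| .
\end{equation}
Up to a constant phase, Hankel's integral representation \cite{Watson} reads
\begin{equation}
u=\frac{e^{ik\tau}}{\sqrt{2k}}\int_0^\infty dy\,\frac{y^\ell e^{-y}}{\ell!}\Big(1+\frac{iy}{2k\tau}\Big)^\ell .
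\end{equation}
The weight is a probability density with mean $\ell+1$. For $\sigma$ in the first quadrant $|\tau|\ge(\ell+1)/\mathcal H$, so Jensen's inequality gives
\begin{equation}
|u|\le\frac{e^{-k\,\mathrm{Im}\,\sigma}}{\sqrt{2k}}\Big(1+\frac{\mathcal H}{2k}\Big)^\ell .
\end{equation}
The integrand of \eqref{wint} is analytic and $O(|\sigma|^{-2})$ in this quadrant. We may therefore rotate the contour to $\sigma=ix/\mathcal H$, $x>0$. There
\begin{equation}
|\partial_\varepsilon V|^2=\mathcal H^4\frac{1+(1+\varepsilon)^2x^2}{\big(1+(1-\varepsilon)^2x^2\big)^3}\le\mathcal H^4 ,
\end{equation}
because $(1+\varepsilon)^2\le3(1-\varepsilon)^2$. It follows that
\begin{equation}
|w|^2\le(\varepsilon-\tilde\varepsilon)^2\frac{\mathcal H^4}{16k^4}\Big(1+\frac{\mathcal H}{2k}\Big),\qquad
\Gamma^>\le\frac{15N}{512\pi^2}(\varepsilon-\tilde\varepsilon)^2 .
\end{equation}
We subtract this from \eqref{two} and use $1-15/(8\pi)>2/5$. Thus \emph{for all $p,\tilde p\ge5$ the long wavelength modes alone give}
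\begin{equation}\label{long}
e^{-\Gamma^<}\le\exp\Big[-\frac{N}{160\pi}\Big(\frac1p-\frac1{\tilde p}\Big)^2\Big].
\end{equation}

Let the probability density $P(\varepsilon)=|\mathcal A|^2$ be supported in this range and bounded by $P_{\max}$. The state of the background and the short modes then has purity
\begin{equation}
\mathrm{Tr}\,\rho_{\rm red}^2=\int d\varepsilon\,d\tilde\varepsilon\,P(\varepsilon)P(\tilde\varepsilon)e^{-2\Gamma^<}\le\pi P_{\max}\sqrt{80/N}.
\end{equation}
This proves the diagonalization proposed in \cite{NS} and supplies a rate: the coherence width in $\varepsilon$ shrinks at least as $(aH)^{-3/2}$.

\section{Dependence on the variables and the slicing}

The choice of $\Sigma$ is important. For two copies of the \emph{same} de Sitter evolution, cut at different times, \eqref{dS} gives
\begin{equation}\label{false}
|w|^2=(h-\tilde h)^2\Big[\frac{(h+\tilde h)^2}{4k^4}+\frac{h^2\tilde h^2}{4k^6}\Big],\qquad
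\Gamma_I\ge\frac{\mathcal L^3}{48\pi}h\tilde h|h-\tilde h| ,
\end{equation}
where the inequality keeps only the last term. In \cite{NS} the branches are compared at equal conformal time before the infinite future, so that $h\propto1/(1-\varepsilon)$. For small $\varepsilon$, $\tilde\varepsilon$ with a fixed ratio, \eqref{triangle} and \eqref{false} show that $\Gamma/N$ is then at least of order $|\varepsilon-\tilde\varepsilon|$. By \eqref{two}, almost all of this disappears when $\Sigma$ is shifted. We now ask whether the rest can be removed as well.

A background dependent linear canonical transformation acts as $F\to M_\chi(k)F$, with $M_\chi$ real and of unit determinant. It changes $w$ to
\begin{equation}
w=\det(MF,\tilde F),\qquad M=M_{\tilde\chi}^{-1}M_\chi .
\end{equation}
An unrestricted $M(k)$ can make $w$ vanish identically, so the question is meaningful only with a locality condition. We say that $M$ has \emph{range} $R$ if it is an even entire function of $k$ and
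\begin{equation}\label{range}
|M_{ij}(k)|\le C(1+|k|)^me^{R|\mathrm{Im}\,k|}
\end{equation}
for some $C$ and $m$. By the Paley-Wiener-Schwartz theorem, this means that the new fields at a point depend only on the old fields within the comoving distance $R$. We put no restriction on $C$, on $m$, or on the way $M$ depends on the background.

Ranges add under composition and are preserved by inversion. Rescalings, quadratic boundary terms and redefinitions with any finite number of spatial derivatives have range zero. Evolution by the mode equation over a conformal time $\Delta\eta$ has range $|\Delta\eta|$, so changes of slicing are included. We denote by $\Gamma_I^{\min}(R)$ the infimum of \eqref{Gamma} over all $M$ of range $R$, and by $\Gamma^{\min}(R)$ its sum over the sectors.

\subsection{A compactness property}

We first show that a bound on $\Gamma_I$ controls the constants in \eqref{range}. Let $G$ be an entire function obeying a bound of the form \eqref{range}. Fix an integer $n\ge0$, put $g(x)=\ln^+(|G(x)|/|x+i|^n)$ for real $x$, and suppose that $\int_{|x|>1/2}g\,dx\le K$.

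The Poisson inequality \cite{Boas} for $G/(k\pm i)^n$ in the two half-planes gives
\begin{equation}
\ln|G(k)|\le R|\mathrm{Im}\,k|+n\ln(1+|k|)+\frac1\pi\int\frac{|\mathrm{Im}\,k|\,g(x)}{|x-k|^2}dx .
\end{equation}
The last term integrates to $\int g$ along each horizontal line. Since $\ln|G|$ is subharmonic, averaging over a unit disc yields
\begin{equation}
\ln|G(k)|\le R(|\mathrm{Im}\,k|+1)+n\ln(2+|k|)+\frac2\pi\int g .
\end{equation}
Using this on $|x|<1/2$ we get $\int g\le K+R+n+\frac2\pi\int g$. The integral is finite and $2/\pi<1$, so it is bounded in terms of $K$, $R$ and $n$. Therefore
\begin{equation}\label{compact}
|G(k)|\le C(K,R,n)\,(1+|k|)^ne^{R|\mathrm{Im}\,k|}.
\end{equation}
By Montel's theorem, any sequence of such functions with common $K$, $R$, $n$ has a locally uniformly convergent subsequence.

Now write $M=(\tilde F,\tilde F^*)B(F,F^*)^{-1}$. The Bogoliubov matrix $B$ has norm at most $2\sqrt{1+|w|^2}$. For $k\ge1/2$, equations \eqref{dS}, \eqref{decomp} and \eqref{rbound} give $|F|,|\tilde F|\le C\sqrt k$, and hence $|M_{ij}|\le C_0k\sqrt{1+|w|^2}$. So \eqref{compact} applies to $G=M_{ij}/C_0$ with $n=1$. \emph{Any sequence of transformations of range $R$ with bounded $\Gamma_I/\mathcal L^3$ has a subsequence converging to a transformation of range $R$.} This remains true if the branches vary along the sequence with bounded $h$ and $\|V\|$.

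\subsection{Power law inflation}

Take two power laws on a surface of constant $aH$. By compactness and Fatou's lemma the infimum is attained at some $M$. If it were zero, we would have $w\equiv0$, so that $MF$ would equal $\tilde F$ up to a phase for every $k$. As $k\to0$, the Hankel functions give $|F|\sim k^{-3/2-\ell}$ and $|\tilde F|\sim k^{-3/2-\tilde\ell}$, while $M$ and $M^{-1}$ stay bounded. This forces $\ell=\tilde\ell$. Since $\mathcal H$ is the only scale of the modes, we obtain
\begin{equation}\label{positive}
\Gamma^{\min}(R)=N\,\gamma(\varepsilon,\tilde\varepsilon,\mathcal HR),\qquad
\gamma>0\quad\text{for all }\varepsilon\ne\tilde\varepsilon\text{ in }[0,1).
\end{equation}

Suppose now that at each time the variables and the slicing are changed in any way whose range is at most a fixed number of Hubble radii. By \eqref{positive} and dominated convergence, the purity $\int P\tilde Pe^{-2\Gamma}$ of the background still tends to zero as $N\to\infty$, for every probability density $P$.

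The contradiction above used only small $k$. The same argument therefore gives $\Gamma^<\ge\gamma'N$, with $\gamma'=\gamma'(\varepsilon,\tilde\varepsilon,\mathcal HR,K)>0$, for all transformations of range $R$ with $\Gamma\le KN$.

\subsection{General slow-roll histories}

Near de Sitter expansion the infimum can be computed. Fix a sector and let the two branches depend on a parameter $s\to0^+$, so that
\begin{equation}\label{family}
\|V/s-v\|\to0,\qquad\|\tilde V/s-\tilde v\|\to0,\qquad h,\tilde h\to1\ \text{ on }\Sigma .
\end{equation}
The value of the common limit is a choice of units. The profiles $v(\sigma)$ and $\tilde v(\sigma)$ are arbitrary functions of finite norm and may contain sharp features. From \eqref{ab}, for each $k>0$,
\begin{equation}\label{born}
\alpha\to1,\qquad\frac\beta s\to-\frac{i\,e^{2ik}}{2k}\int_0^\infty v\,e^{2ik\sigma}d\sigma ,
\end{equation}
and likewise on the second branch. By \eqref{exact}, each branch has exponent $O(s^2)$ relative to its own de Sitter state.

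Define $\mu$ and $\lambda$ by $ME_h=\mu E_{\tilde h}+\lambda E_{\tilde h}^*$, that is
\begin{equation}
\mu=-i\det(ME_h,E^*_{\tilde h}),\qquad\lambda=i\det(ME_h,E_{\tilde h}),\qquad|\mu|^2-|\lambda|^2=1 .
\end{equation}
By \eqref{dS}, $k^3\mu$ and $k^3\lambda$ extend to entire functions of exponential type. On the real axis $\mu$ and $\lambda$ turn into their complex conjugates under $k\to-k$. Equation \eqref{decomp} gives
\begin{equation}\label{wfull}
w=i\big(\tilde\alpha\beta\mu^*-\alpha\tilde\beta\mu-\alpha\tilde\alpha\lambda+\beta\tilde\beta\lambda^*\big).
\end{equation}

To bound $\Gamma_I^{\min}$ from below, it suffices to consider a sequence $s\to0$ and transformations $M_s$ of range $R$ with $\Gamma_I=O(s^2)$. We pass to subsequences freely.

First we find the limit of $\lambda/s$. Apply \eqref{triangle} to the chain $ME_h$, $MF$, $\tilde F$, $E_{\tilde h}$. Since $M$ preserves determinants, this gives
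\begin{equation}\label{lam}
\int_0^\infty dk\,k^2\ln(1+|\lambda|^2)=O(s^2).
\end{equation}
For $s\le1$ we have $\ln(1+|\lambda|^2/s^2)\le s^{-2}\ln(1+|\lambda|^2)$. The functions
\begin{equation}
G_s=s^{-1}k^3\lambda\,e^{-ik(1/h+1/\tilde h)}
\end{equation}
are combinations of the entries of $M_s$ with polynomial coefficients. Hence they satisfy \eqref{compact} with $n=3$ and a common $K$, and converge to an entire $G$ of exponential type at most $R$. Fatou's lemma in \eqref{lam} shows that $G/k^2$ is square integrable on the real line. In particular it has no pole, and the Paley-Wiener theorem \cite{Boas} gives
\begin{equation}\label{PW}
\frac{iG(k)}{k^2}=\frac12\int_{-R/2}^{R/2}c(\sigma)e^{2ik\sigma}d\sigma
\end{equation}
with a square integrable $c$. The symmetry under $k\to-k$ makes $c$ real.

Next we find the limit of $\mu$. By compactness $M_s$ converges, and the limit has $\lambda=0$. Separating real and imaginary parts in \eqref{dS}, we can write $\sqrt{2k}\,E_1=ik^{-1}X+k^2Y$, where $X$ and $Y$ are real, even and entire in $k$. In the limit, therefore,
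\begin{equation}
\mu=\mu-\lambda=\det(MX,Y)-ik^3\det(MY,Y).
\end{equation}
So $\mu$ is entire, real at $k=0$, and has no term linear in $k$. It also satisfies $\mu(k)\mu(-k)=1$. An entire function of exponential type without zeros is the exponential of a linear function, so $\mu=\pm1$. The sign of $M$ is irrelevant and we take $\mu=1$.

Inserting these limits and \eqref{born} into \eqref{wfull}, we get
\begin{equation}\label{wlim}
\frac{kw}{s}\to\frac{e^{2ik}}{2}\int_{-\infty}^\infty\big(v-\tilde v-c\big)e^{2ik\sigma}d\sigma ,
\end{equation}
where $c$ vanishes for $|\sigma|>R/2$. Fatou's lemma and Plancherel's theorem now give
\begin{equation}\label{lower}
\liminf_{s\to0}\frac{\Gamma_I}{s^2}\ge\frac{\mathcal L^3}{64\pi}\int_{-\infty}^\infty(v-\tilde v-c)^2d\sigma\ge\frac{\mathcal L^3}{64\pi}\int_{R/2}^\infty(v-\tilde v)^2d\sigma .
\end{equation}

For $R>0$ this bound can be approached. Choose $0<R_1<R$, and let $W$ and $\tilde W$ evolve the modes of the two branches backwards by the conformal time $R_1/2$. The values $h_1$, $\tilde h_1$ at that earlier time have a common positive limit, because $h'=h^2-V$. The de Sitter evolution $W_0$ that takes $E_{h_1}$ to $E_{\tilde h_1}$ thus has range $o(1)$, and $M=\tilde W^{-1}W_0W$ has range $R$ for small $s$. For this $M$, equation \eqref{wfull} holds at the earlier time with $\mu=1$, $\lambda=0$. Then \eqref{wlim} holds up to a phase, with $c=0$ and the integral restricted to $\sigma>R_1/2$. Moreover $\ln(1+|w|^2)\le(r+\tilde r)^2$, with $r$ and $\tilde r$ bounded by \eqref{rbound}, so the limit can be taken under the integral \eqref{Gamma}. We obtain the right side of \eqref{lower} with $R_1$ in place of $R$, and finally let $R_1\to R$.

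We have shown that \emph{under the conditions \eqref{family}, for every $R>0$,}
\begin{equation}\label{minimum}
\Gamma_I^{\min}(R)=\frac{\mathcal L^3}{64\pi}\Big[\int_{R/2}^\infty\big(V-\tilde V\big)^2d\sigma+o(s^2)\Big],
\end{equation}
\emph{and that for $R=0$ the right side is a lower bound.}

At this order a transformation of range $R$ can erase the record made during the last conformal time $R/2$, and nothing older. The best it can do is to run both evolutions backwards. For two power laws with $\varepsilon$ and $\tilde\varepsilon$ proportional to $s$,
\begin{equation}
\Gamma^{\min}(R)\simeq\frac{N}{64\pi}\frac{(\varepsilon-\tilde\varepsilon)^2}{(1+\mathcal HR/2)^3}.
\end{equation}
Here $h=\tilde h$, so the construction works also for $R=0$, with $M=1$. The Mukhanov-Sasaki variables on surfaces of constant $aH$ are thus optimal at leading order, and no local redefinition lowers the constant $1/64\pi$.

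When the slow-roll parameters vary slowly, $V/\mathcal H^2$ equals $(1-n_S)/2$ for scalars and $-n_T/2$ for tensors at first order, where $n_S$ and $n_T$ are the spectral indices of the modes leaving the horizon. For $R\ll1/\mathcal H$ the leading term of \eqref{minimum} then takes the form
\begin{equation}\label{tilt}
\Gamma^{\min}\simeq\frac{1}{256\pi}\int d\ln a\;(\mathcal LaH)^3\Big[(n_S-\tilde n_S)^2+2(n_T-\tilde n_T)^2\Big].
\end{equation}

\section{Conclusion}

We studied the decoherence of an inflationary background by its scalar and tensor perturbations. A trace identity gives the exponent relative to de Sitter expansion exactly. For power law inflation it leads to explicit Gaussian bounds that replace the numerical evidence of \cite{NS}. The exponent computed on a generic slicing contains a removable part, which can dominate. There is also a part that no linear redefinition of a given finite range removes. It grows with the number of Hubble volumes and, by \eqref{tilt}, measures the difference between the spectral tilts of the two histories.

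These results hold within the Born-Oppenheimer approximation with free perturbations, for the exponent per unit volume. The formula \eqref{minimum} is a leading order statement, and does not resolve pairs whose difference is much smaller than their departure from de Sitter expansion. At finite $\varepsilon$ we proved that the minimum is positive but did not find its value. This question and the extension to nonlinear redefinitions remain open.

\end{document}
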